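\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hel}{\mathfrak h}
\newcommand{\sg}{\mathsf s}
\newcommand{\lgr}{\mathsf l}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[Additive functionals of non-gradient exclusion processes]{Additive functionals of non-gradient exclusion processes out of equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take an exclusion process on $\bb Z^d$, $d\geq 3$, with positive, translation invariant, finite range rates, reversible for the Bernoulli measures, and start it from a smooth density profile. We prove that the additive functional of every local function converges to a time-changed Brownian motion. No gradient condition, attractiveness or smallness is assumed. The main step is a pointwise bound of heat kernel type on the gradient of the semigroup. This bound also gives the decay of space-time correlations out of equilibrium.
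\end{abstract}
\keywords{Non-equilibrium fluctuations, additive functionals, non-gradient systems}

\maketitle

\section{Introduction}

Let $\{\eta_t:t\geq0\}$ be a Markov process and $h$ a function on its state space. If the process is stationary and reversible, the theorem of Kipnis and Varadhan \cite{kv} says that
$$\int_0^t h(\eta_s)\,ds$$
has Brownian fluctuations as soon as its variance grows linearly. For reversible exclusion processes this covers every local function when $d\geq3$, see \cite{k87,sx}. Dimensions one and two need other normalizations, and were treated for general rates in \cite{gj,gyz}.

Much less is known when the process starts from a non-constant density profile. Fontes and Xu \cite{fx} obtained a Gaussian limit for the weakly asymmetric simple exclusion process in dimension one, building on the entropy estimates of Jara and Menezes \cite{jm}. Occupation times of the symmetric simple exclusion process were studied by Erhard, Franco and Xu \cite{efx} for $d=1$, and by Xu and Zhao \cite{xz} for $d\geq2$. Zhao \cite{z} added a Glauber dynamics. In all these works the leading part of the generator is that of simple exclusion. For the density field, the nonlinear results of Chang and Yau \cite{cy} and of Landim and Sethuraman \cite{ls} concern gradient models, in dimension one and in dimension at most three respectively. For non-gradient exclusion processes, the sharpest non-equilibrium result that we know is the hydrodynamic limit with a small algebraic rate of Funaki, Gu and Wang \cite{fgw}.

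In this paper we extend the Kipnis--Varadhan theorem for exclusion processes in $d\geq3$ to non-equilibrium initial states, for general rates. Neighbouring sites exchange their occupation variables at a positive rate, which is an arbitrary local function of the surrounding sites. The initial state is a product measure with a smooth profile on the scale $n$. For every local function $h$ we show that
\begin{equation}\label{Gamma}
\Gamma^h_n(t):=\frac1n\int_0^{tn^2}\big\{h(\eta_s)-\bb E_n[h(\eta_s)]\big\}\,ds
\end{equation}
converges to $\int_0^t\sigma_h(\rho_s(0))\,dW_s$. Here $\rho$ solves the nonlinear hydrodynamic equation and $\sigma_h^2(\beta)$ is the equilibrium variance at density $\beta$. Dimensions one and two are not covered.

The theorem requires control of the density near one site with precision $o(1/n)$, far below the error in \cite{fgw}. We therefore do not try to approximate the law of the process to this precision. Instead we estimate how much one jump changes the future value of $h$. If $P_u$ is the semigroup, we prove that a jump at $x$ changes $P_uh$ by at most $n^{o(1)}(1+|x|+\sqrt u)^{-d-1}$, with overwhelming probability. The proof is a bootstrap in which each round gains a small power of $n$. It meets two obstacles.

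The first is that $P_uh$ depends on the whole configuration. Local equilibrium is thus needed in a prescribed cube, conditionally on everything outside it. We obtain it from a Caccioppoli inequality for conditional entropies. This inequality survives conditioning on events of probability $\exp(-n^{o(1)})$, and so turns estimates of means into estimates with overwhelming probability.

The second is that the process has no duality and no monotone coupling, so the gradient of $P_uh$ solves no closed equation. We work with the operator that carries one particle between two distant sites. Once the two sites are averaged against heat kernels, this operator almost commutes with the dynamics.

Several ingredients have a history. Local entropy production estimates were used in hydrodynamics by Fritz \cite{f}, and logarithmic Sobolev inequalities were applied to fluctuations in \cite{cy,ls}. The replacement of currents by gradients is due to Varadhan \cite{v} and Quastel \cite{q}, and we use its quantitative form from \cite{fgw}. Localized energy estimates on configuration space appear in \cite{jlqy,ggm,fgw}. The idea of borrowing gradient bounds from the homogenized equation is that of Avellaneda and Lin \cite{al}, see also \cite{akm}. The relation $\prec$ below is adapted from \cite{eky}.

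Section \ref{sec2} contains the model and the results. Section \ref{sec3} proves the local entropy estimates, and Section \ref{sec4} carries out the bootstrap. The main theorems are deduced in Section \ref{sec5}. The Appendix collects some standard inequalities and the input from \cite{fgw}.

\section{The model and main results}\label{sec2}

\subsection{Exclusion with speed change}

Fix $d\geq3$ and let $|\cdot|$ be the supremum norm on $\bb Z^d$. For $\eta\in\{0,1\}^{\bb Z^d}$, let $\eta^{x,y}$ be obtained by exchanging $\eta(x)$ and $\eta(y)$, and $\eta^x$ by flipping $\eta(x)$. Put $\nabla_{x,y}F(\eta)=F(\eta^{x,y})-F(\eta)$. For a nearest neighbour bond $b=\{x,y\}$ we write $\eta^b$ and $\nabla_b$. The generator is
$$\mc L=\sum_b\mc L_b,\qquad \mc L_bF=c_b\nabla_bF .$$
We assume that the rates are translation invariant, that $c_b$ depends on finitely many sites, none of them in $b$, and that $1\leq c_b\leq\bar c$. The lower bound $1$ only fixes the unit of time. The Bernoulli measures $\nu_\beta$, $\beta\in[0,1]$, are then reversible. We set $P_t=e^{t\mc L}$ and $\mc Q_b(F)=c_b(\nabla_bF)^2$, and denote translations by $\theta_x$.

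\subsection{The hydrodynamic equation}

Let $\chi(\beta)=\beta(1-\beta)$. The diffusion matrix is given by
$$p\cdot D(\beta)p=\frac1{2\chi(\beta)}\inf_{F\text{ local}}\sum_{j=1}^d\nu_\beta\Big[\mc Q_{\{0,e_j\}}\Big(\sum_x(p\cdot x)\eta(x)+\sum_x\theta_xF\Big)\Big].$$
It is uniformly elliptic, and it is smooth on $[0,1]$ by \cite{b}.

Fix $T>0$, $\varepsilon_0>0$ and a smooth profile $\rho_0:\bb R^d\to[\varepsilon_0,1-\varepsilon_0]$ with bounded derivatives of all orders. Let $\bb P_n$ be the law of the process started from the product measure with densities $\rho_0(x/n)$, and $\bb E_n$ its expectation. The hydrodynamic equation \cite{fuy} is
\begin{equation}\label{pde}
\partial_t\rho=\operatorname{div}\big(D(\rho)\nabla\rho\big).
\end{equation}
Its solution $\rho_t$ takes values in $[\varepsilon_0,1-\varepsilon_0]$ and has bounded derivatives on bounded time intervals \cite{lsu}.

\subsection{Additive functionals}

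For a local function $h$ let
$$\sigma_h^2(\beta)=2\int_0^\infty\operatorname{Cov}_{\nu_\beta}(h,P_uh)\,du .$$
By comparison of Dirichlet forms, this is at most the corresponding integral for simple exclusion, whose integrand is $O((1+u)^{-d/2})$. So $\sigma_h^2$ is bounded.

\begin{theorem}\label{clt}
Let $d\geq3$ and let $h$ be local. Under $\bb P_n$, the process $\{\Gamma_n^h(t):t\in[0,T]\}$ of \eqref{Gamma} converges in distribution in $C([0,T],\bb R)$ to
$$\Big\{\int_0^t\sigma_h(\rho_s(0))\,dW_s:\ t\in[0,T]\Big\},$$
where $W$ is a standard Brownian motion.
\end{theorem}

We center by the exact mean because corrections of order $1/n$ to local equilibrium are visible on this scale. This is already the case for simple exclusion with $h=\eta(e_1)$.

\subsection{Gradients of the semigroup}

The next theorem is the main estimate of the paper. Its exponents are those of the heat kernel and of its gradient.

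\begin{theorem}\label{grad}
Let $d\geq3$, let $h$ be local and let $\kappa>0$. There is $c>0$ such that, for all large $n$, all $0\leq s\leq t\leq Tn^2$, all $x$ and all $i$, with $\bb P_n$-probability at least $1-e^{-n^c}$,
\begin{align*}
|\nabla_{x,x+e_i}P_{t-s}h(\eta_s)|&\leq n^\kappa\big(1+|x|+\sqrt{t-s}\big)^{-d-1},\\
|P_{t-s}h(\eta^x_s)-P_{t-s}h(\eta_s)|&\leq n^\kappa\big(1+|x|+\sqrt{t-s}\big)^{-d}.
\end{align*}
The statement is uniform over translates of $\rho_0$.
\end{theorem}

\begin{corollary}\label{cov}
Let $h,h'$ be local and $\kappa>0$. For all large $n$, all $x,y$ and all $t,t'\leq Tn^2$,
$$\big|\operatorname{Cov}_{\bb P_n}\big(\theta_xh(\eta_t),\theta_yh'(\eta_{t'})\big)\big|\leq n^\kappa\big(1+|x-y|+\sqrt{|t-t'|}\big)^{-d}.$$
\end{corollary}

\section{Local entropy estimates}\label{sec3}

The goal of this section is Corollary \ref{loc}. It says that in any cube of side $n^\varepsilon$, given the exterior, the process has entropy $n^{o(1)}$ relative to a Bernoulli measure.

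\subsection{Conventions}

We write $X\lesssim Y$ for $X\leq CY$ with $C$ independent of $n$, and $n$ is always large. Exponents denoted by $C$ depend only on $d$ and the rates. Integer parts and divisibility conditions are ignored. For functions on the lattice, $\partial_if(x)=f(x+e_i)-f(x)$ and $\la f,g\ra=\sum_xf(x)g(x)$. The density of $\eta$ in a set $B$ is $\bar\eta(B)$.

We construct the process from Poisson clocks of rate $\bar c$ on the bonds, with marks uniform on $[0,\bar c]$. A ring at $b$ produces an exchange if its mark is at most $c_b(\eta)$. Each such update is an involution of the state space. A chain of influence from a given site covers a distance $r\geq Ct$ in time $t$ with probability at most $Ce^{-cr}$. We call this \emph{finite propagation}.

By finite propagation we may work on the torus of side $n^3$, after modifying $\rho_0$ outside the ball of radius $n^2/4$. Let $\varrho_s(x)$ be the corresponding periodic solution of \eqref{pde}, evaluated at $(s/n^2,x/n)$. The bounds on the macroscopic derivatives are uniform in $n$, and $\varrho_{tn^2}(0)\to\rho_t(0)$ uniformly on $[0,T]$. All times below lie in $[0,Tn^2]$.

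Let $\Pi_BF$ be the average of $F$ over all permutations of the sites of $B$. A law $\mu$ is \emph{flat} in $B$ if $\mu\Pi_B=\mu$. For a permutation $\sigma$ of sites, $\eta^\sigma$ is the permuted configuration and $\mu\sigma$ is its law. We write $\|\cdot\|_\mu$ for the norm of $L^2(\mu)$ and put
$$\hel(\mu,\mu')^2=\sum_\eta\big(\sqrt{\mu(\eta)}-\sqrt{\mu'(\eta)}\big)^2,\quad I_{x,y}(\mu)=\sum_\eta(\nabla_{x,y}\sqrt\mu)^2,\quad I_B=\sum_{b\subset B}I_b .$$
If $B$ is partitioned into cubes of side $r$ and $\Pi$ averages in each of them, the spectral gap (Lemma \ref{std}) gives
\begin{equation}\label{gap}
\hel(\mu,\mu\Pi)^2\lesssim r^2I_B(\mu).
\end{equation}
With $\hel=\hel(\mu,\mu')$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{hel}
|\mu(V)-\mu'(V)|\leq2\hel\|V\|_\mu+\hel^2\|V\|_\infty,\qquad\|V\|_{\mu'}\leq\|V\|_\mu+\hel\|V\|_\infty .
\end{equation}
A \emph{window of scale $r$} is the product of a time interval of length at most $r^2$ and a cube of side $r$. The \emph{quadratic mean} of $f$ on it is $(r^{-d-2}\int\sum f^2\,ds)^{1/2}$.

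Fix a small $\varepsilon>0$ and set
$$\ell=n^\varepsilon,\qquad\ell_0=\ell^{1/(2d+2)} .$$
The bootstrap needs a class of processes that is closed under conditioning and under small rearrangements.

\begin{definition}
A \emph{move} is a transposition of two arbitrary sites, or a permutation of the sites of a cube of side $\ell_0$. A \emph{budget} is a sequence $k_n=n^{o(1)}$. A \emph{perturbed process} $\bb P$ is obtained from $\bb P_n$ by applying at most $k_n$ deterministic moves at deterministic times. A path law $\bb Q\leq e^{k_n}\bb P$ is \emph{admissible}. Its marginal $\mu_s$, and any mixture of such marginals, is an admissible law at time $s$.

A family of events is \emph{negligible} if for each budget there is $c>0$ such that these events have probability at most $e^{-n^c}$ under all perturbed processes. Their complements hold \emph{with overwhelming probability} (w.o.p.). We write $X\prec Y$ if $|X|\leq n^\kappa Y$ w.o.p.\ for every $\kappa>0$.
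\end{definition}

All estimates are uniform for a given budget. Factors $n^{o(1)}$ may depend on the budget, but the constants in $\lesssim$ do not. We also call a quantity negligible if it is $O(e^{-n^c})$.

Two remarks will be used constantly. First, an event that is not negligible has probability $\exp(-n^{o(1)})$ along a subsequence, and conditioning on it gives an admissible process. Hence $X\prec Y$ holds, for deterministic $Y$, if $|E_{\bb Q}X|\leq n^{o(1)}Y$ for all admissible $\bb Q$. Second, admissible laws remain admissible, for a larger budget, after applying $P_u$, a move, or $\Pi_B$ with $B$ of side at most $\ell_0$. All our functions are bounded by powers of $n$. So for admissible laws we may replace $\|V\|_\infty$ in \eqref{hel} by a bound valid w.o.p., at a negligible cost.

\subsection{Entropy production in a cube}

Let $H_B(\mu|\beta)$ be the relative entropy of $\mu$ with respect to $\mu_{B^c}\otimes\nu_\beta$, where $\mu_{B^c}$ is the marginal outside $B$. For $\beta\in[\varepsilon_0,1-\varepsilon_0]$, adding a site to $B$ increases $H_B$ by an amount between $0$ and $C$. Moreover $H(\mu|\mu\Pi_B)\leq H_B(\mu|\beta)$.

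Let $\phi^x$ be the translates of a probability vector supported in a cube of side $\ell$ centered at the origin, with $\|\partial^k\phi^x\|_\infty\leq C_k\ell^{-d-k}$. Set
$$\Delta_s=\max_x|\la\phi^x,\eta_s-\varrho_s\ra| .$$

\begin{lemma}\label{ent}
Let $\kappa>0$ and $\delta\geq n^\kappa\ell^{-d/2}$. Let $\bb Q$ be admissible, with $E_{\bb Q}\Delta_s^2\lesssim\delta^2$ for $s\leq t$. If $s_0\leq t$ and $B$ is a cube with center $x_0$ and side $r$, where $\ell\leq r\lesssim n$, then
$$H_B(\mu_{s_0}|\varrho_{s_0}(x_0))+\int_{s_0}^{(s_0+r^2)\wedge t}I_B(\mu_s)\,ds\ \lesssim\ \mc F:=r^d(\delta+r/n)^2 .$$
\end{lemma}

\begin{proof}
We may assume that $r/\ell$ exceeds a large constant. Mixing $\bb Q$ with a vanishing multiple of $\bb P$, we may also assume $\mu_s>0$. Let $J_b(\eta)$ be the probability flux from $\eta$ to $\eta^b$ at time $s$, with $J_b=c_b\mu$ if $\eta^b=\eta$. Put $\Phi(z)=z\log z-z+1$ and $\gamma_b=\sum_\eta c_b\mu\,\Phi(J_b/c_b\mu)$. Girsanov's formula and Jensen's inequality give
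$$\int\sum_b\gamma_b\,ds\leq H(\bb Q|\bb P)\leq k_n .$$
Fix $\beta=\varrho_{s_0}(x_0)$. For any set $B$, let $f_B$ be the density of $\mu$ with respect to $\mu_{B^c}\otimes\nu_\beta$. Between moves,
$$\frac d{ds}H_B=\sum_b\sum_\eta J_b\nabla_b\log f_B .$$
For any function $X$, Young's inequality gives
\begin{equation}\label{young}
\sum_\eta J_bX\leq2\gamma_b+2\mu\big(c_b(e^{X/2}-1)\big).
\end{equation}

\emph{Step 1: one bond.} Let $B$ be a cube, and let $N_b$ consist of $b$ and the sites on which $c_b$ depends. If $b\subset B$, then $\nabla_b\log f_B=\nabla_b\log\mu$, and by \eqref{young} the bond contributes at most $2\gamma_b-I_b$. If $N_b\cap B=\emptyset$, it contributes at most
$$2\gamma_b+(\mu_{B^c}\otimes\nu_\beta)(c_b\nabla_bf_B)=2\gamma_b,$$
because $f_B$ has $\nu_\beta$-average $1$ for each exterior configuration. This second bound holds for any set $B$.

Call the other bonds boundary bonds. For such a bond write $f_B=f_{B\setminus N_b}\bar f$, where $\bar f\leq C$ is the conditional density of the sites of $N_b\cap B$ given the exterior of $B$. The first factor contributes at most $2\gamma_b$. Let $\Xi_b=\mu(\log\bar f)$ and $g=\max(\log\bar f,-\log^2n)$. Then $\nabla_b\log\bar f\leq\nabla_bg+(g-\log\bar f)$. Since $\mu(\bar f^{-1/2})\leq1$, inequality \eqref{young} bounds the contribution of $g-\log\bar f$ by $2\gamma_b+Ce^{-(\log^2n)/2}$.

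Next, $\sum J_b\nabla_bg=\sum g\nabla_bJ_b$. From $(\sqrt z-1)^2\leq\Phi(z)$ we get
$$\sum_\eta(\sqrt{J_b}-\sqrt{c_b\mu})^2\leq\gamma_b,\qquad\sum_\eta(\nabla_b\sqrt{J_b})^2\lesssim I_b+\gamma_b .$$
Also $\mu(g^2)\lesssim\Xi_b$, because $z\log^2z\lesssim\Phi(z)$ for $z\leq C$. Factoring $\nabla_bJ_b$ as a difference of squares, we find that a boundary bond contributes at most a constant times
\begin{equation}\label{bdry}
\sqrt{(I_b+\gamma_b)\,\Xi_b}+(I_b+\gamma_b)\log^2n+e^{-(\log^2n)/2}.
\end{equation}
Entropy relative to a product measure is superadditive. Hence the sum of $\Xi_b$ over the boundary bonds is $\lesssim H_B-H_{B^-}$, where $B^-$ is $B$ with a layer of bounded width removed.

\emph{Step 2: averaging.} Let $B_a(x)=x+[-a,a]^d$ and $\zeta(x)=e^{-|x-x_0|/r}$. Define
$$\mc H=r^{-d}\sum_x\zeta(x)\avg_{r\leq a\leq2r}H_{B_a(x)},\qquad\mc H^+=r^{-d}\sum_x\zeta(x)H_{B_{2r}(x)},$$
and $\mc I=\sum_b\zeta(b)I_b$, $\gamma=\sum_b\gamma_b$. For fixed $x$, a bond is a boundary bond for boundedly many $a$, and the differences $H_B-H_{B^-}$ telescope. So \eqref{bdry} and Cauchy--Schwarz give
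\begin{equation}\label{cacc}
\frac{d\mc H}{ds}\leq-c\,\mc I+C\gamma+Cr^{-2}(\mc H^++1).
\end{equation}
A move changes $\mc H$ by $O(1)$. Indeed, a transposition changes each $H_B$ by $O(1)$. A permutation of a cube of side $\ell_0$ affects a fraction $O(\ell_0/r)$ of the radii $a$, each by $O(\ell_0^d)$.

\emph{Step 3: closing the inequality.} Enlarge $B_{2r}(x)$ to a union $B$ of cubes $\Box$ of side $\ell$, and let $\Pi$ average in each of them. The chain rule and Stirling's formula give
$$H_B\lesssim H(\mu|\mu\Pi)+\sum_\Box\big\{\log\ell+\ell^d\|\bar\eta(\Box)-\beta\|_\mu^2\big\}.$$
If $\Box$ has center $y$, then $\ell^{d/2}(\bar\eta(\Box)-\la\phi^y,\eta\ra)$ is centered and subgaussian under $\Pi$, by Hoeffding's inequality. By the entropy inequality we may therefore replace $\bar\eta(\Box)$ by $\la\phi^y,\eta\ra$ in the last display. Lemma \ref{std} gives $H(\mu|\mu\Pi)\lesssim\ell^2I_B$. Using the hypothesis on $\Delta_s$, we obtain
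\begin{equation}\label{floor}
\mc H\leq\mc H^+\lesssim\ell^2\mc I+\mc F
\end{equation}
for $s_1\leq s\leq(s_0+r^2)\wedge t$, where $s_1=(s_0-\ell^2\log^2n)\vee0$. As $r/\ell$ is large, \eqref{cacc} becomes
\begin{equation}\label{cacc2}
\frac{d\mc H}{ds}\leq-c\,\mc I+C\gamma+Cr^{-2}\mc F .
\end{equation}
By \eqref{floor}, the right side is at most $-c\ell^{-2}(\mc H-C\mc F)+C\gamma$. Thus
$$\mc H(s_0)\lesssim e^{-c(s_0-s_1)/\ell^2}\mc H(s_1)+\mc F+k_n .$$
If $s_1>0$, we use $\mc H(s_1)\lesssim r^d$. If $s_1=0$, the entropy inequality gives $H_B(\mu_0|\beta)\lesssim k_n+\sum_{B}(\varrho_0-\beta)^2$. Since $k_n\leq\mc F$, in both cases $\mc H(s_0)\lesssim\mc F$. Integrating \eqref{cacc2} from $s_0$ completes the proof.
\end{proof}

\subsection{The density in small cubes}

For a matrix $A=D(\beta)$, define a lattice operator $\mc A$ by $\la\mc Af,g\ra=-\sum_x\partial f\cdot A\,\partial g$, and put
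\begin{equation}\label{cur}
\mathsf j^A_{x,i}=c_{\{x,x+e_i\}}\big(\eta(x)-\eta(x+e_i)\big)-\sum_jA_{ij}\big(\eta(x)-\eta(x+e_j)\big).
\end{equation}
We use the following fluctuation-dissipation relation, proved in the Appendix. Let $\Lambda$ and $\Lambda^\circ$ be the cubes of sides $L$ and $L/4$ centered at the origin, and let $\Lambda_x=x+\Lambda$.

\begin{lemma}\label{fd}
There is $\alpha\in(0,1)$ with the following property. For all large $L$, all $i$ and all $A=D(\beta)$,
$$\avg_{x\in\Lambda^\circ}\mathsf j^A_{x,i}=\mc Lg+\sum_{b\subset\Lambda}\nabla_bG_b .$$
The function $g$ does not depend on $A$, depends only on the sites of $\Lambda^\circ$, and satisfies $\Pi_{\Lambda^\circ}g=0$. Each $G_b$ depends only on the sites of $\Lambda$ and satisfies $G_b(\eta^b)=-G_b(\eta)$. All these functions are bounded by $L^C$, and $\mc G=(|\Lambda|\sum_bG_b^2)^{1/2}$ satisfies
$$\Pi_\Lambda(\mc G^2)\lesssim L^{-2\alpha}+|\bar\eta(\Lambda)-\beta|^2 .$$
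\end{lemma}

By \eqref{gap} and \eqref{hel}, it follows that for every law $\mu$,
\begin{equation}\label{Gb}
\|\mc G\|_\mu\lesssim L^{-\alpha}+\|\bar\eta(\Lambda)-\beta\|_\mu+L^CI_\Lambda(\mu)^{1/2}.
\end{equation}

\begin{proposition}\label{dens}
If $\varepsilon$ is small enough, then $\sup_s\Delta_s\prec\ell^{-d/2}$.
\end{proposition}

\begin{proof}
Fix $\kappa$ much smaller than $\varepsilon$. Put $\delta_0=n^\kappa\ell^{-d/2}$ and $\delta(s)=\delta_0e^{Ms/n^2}$, where $M$ is a large constant. W.o.p., $\Delta_0\leq\delta_0/2$, and no average $\la\phi^x,\eta_s-\varrho_s\ra$ changes by more than $\delta_0/2$ within time $n^{-4d}$. Suppose that the event $\{\Delta_s>\delta(s)\text{ for some }s\}$ is not negligible. Condition on the place, the sign and the approximate time of the first violation. Along a subsequence this gives $t$, $x_0$, a sign and an admissible $\bb Q$ under which
\begin{equation}\label{viol}
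\Delta_s\leq\delta(s)\ \text{ for }s\leq t,\qquad\pm\la\phi^{x_0},\eta_t-\varrho_t\ra\geq\delta(t)/2 .
\end{equation}
Lemma \ref{ent} applies up to each time $s\leq t$, with $\delta=\delta(s)$. Its entropy bound at scale $\ell$, together with superadditivity and the entropy inequality, shows that averages over $x$ in a cube of side $\ell$ satisfy
\begin{equation}\label{avgs}
\avg_x|\mu_s(\eta(x))-\varrho_s(x)|\lesssim\delta(s),\qquad\avg_x\|\bar\eta(\Lambda_x)-\varrho_s(x)\|_{\mu_s}^2\lesssim\delta(s)^2+L^{-d}
\end{equation}
for $L\leq\sqrt n$. When $L\leq\ell$, Pinsker's inequality also gives $\avg_x|\mu_s(\theta_xg)|\lesssim L^C\delta(s)$.

Let $A=D(\varrho_t(x_0))$, $\phi_s=e^{(t-s)\mc A}\phi^{x_0}$ and $r=\ell+\sqrt{t-s}$. By Lemma \ref{heat}, $|\partial^k\phi_s(x)|\lesssim r^{-d-k}e^{-|x-x_0|/r}$. Write $\xi_s=\eta_s-\varrho_s$ and $A_{s,x}=D(\varrho_s(x))$. Dynkin's formula and \eqref{pde} give, w.o.p.,
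\begin{equation}\label{dyn}
\la\phi^{x_0},\xi_t\ra=\int_0^t\sum_{x,i}\partial_i\phi_s(x)\,\mathsf j_{x,i}^{A_{s,x}}\,ds-\int_0^t\sum_x\partial\phi_s\cdot(A_{s,x}-A)\partial\xi_s\,ds+o(\delta_0).
\end{equation}
The remainder has four parts. The initial term is controlled by Hoeffding's inequality. The martingale has jumps and predictable quadratic variation $O(\ell^{-d})$. The moves contribute $O(k_n\ell_0^d\ell^{-d})$, and the discretization of \eqref{pde} contributes $O(1/n)$.

After a summation by parts, \eqref{avgs} bounds the $\bb Q$-mean of the second integral by $C\int_0^t\delta(s)(nr)^{-1}ds\lesssim M^{-1/2}\delta(t)$.

In the first integral we use Lemma \ref{fd}, with $L=n^{c_0\kappa}$ when $r\leq\sqrt n$ and $L=n^{c_0}$ when $r>\sqrt n$. Here $c_0$ is small in terms of the exponents $C$, and $\varepsilon$ is so small that $n^{-c_0\alpha}\log n=o(\ell^{-d/2})$. Each term of \eqref{cur} has mean $O(I_b^{1/2})$ for the corresponding bond $b$. So averaging $\mathsf j$ over $x+\Lambda^\circ$ costs a factor $L/r$ times such means. Moreover,
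$$\sum_b|\mu(\nabla_bG_b)|\lesssim(I_\Lambda/|\Lambda|)^{1/2}\|\mc G\|_\mu .$$
Consider a dyadic range of values of $r$, and let $\delta_r$ be the largest value of $\delta(s)$ in that range. By Lemma \ref{ent}, \eqref{Gb} and \eqref{avgs}, these two errors contribute at most
$$C(\delta_r+r/n)(L^{-\alpha}+\delta_r+L^C/r).$$
The sum over dyadic $r$ is at most $o(\delta_0)+CM^{-1/2}\delta(t)$.

It remains to treat $\int\mc LY_s\,ds$, where $Y_s=\sum_x\partial_i\phi_s(x)\theta_xg$. Apply Dynkin's formula on each of the two time intervals. The boundary terms and the integral of $\partial_sY_s$ have mean $O(L^C\delta(t)/\ell)$ when $r\leq\sqrt n$, and $O(L^Cn^{-1/2})$ otherwise. The martingales have jumps and predictable quadratic variation at most $n^{\kappa/2}\ell^{-d}$. A move changes $Y_s$ by at most $L^C\ell_0^dr^{-d-1}$. So all these contributions are $o(\delta_0)$.

The $\bb Q$-mean of \eqref{dyn} is thus at most $CM^{-1/2}\delta(t)+o(\delta_0)$ in absolute value, with $C$ independent of $M$. For large $M$ this contradicts \eqref{viol}.
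\end{proof}

\begin{corollary}\label{loc}
The following hold for admissible processes.
\begin{enumerate}
\item[(a)] If $B$ is a cube with center $x$ and side at most $\ell$, then $H_B(\mu_s|\varrho_s(x))\leq n^{o(1)}$. The integral of $I_B(\mu_s)$ over a time interval of length $\ell^2$ is also at most $n^{o(1)}$.
\item[(b)] On a window of scale $r\lesssim n$, the quadratic mean of $I_b^{1/2}$ is
$$\lesssim n^{o(1)}(r\wedge\ell)^{-d/2}r^{-1}+n^{-1}.$$
\item[(c)] If $B$ is a cube of side at most $\ell$, $c>0$ and $E$ is a set of configurations, then the event $\{\eta_s\in E,\ \Pi_B1_E(\eta_s)\leq e^{-n^c}\}$ is negligible.
\item[(d)] For $c>0$, w.o.p.\ every cube of side between $n^c$ and $\ell$ has density in $[\varepsilon_0/2,1-\varepsilon_0/2]$ at time $s$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Proposition \ref{dens}, Lemma \ref{ent} applies with $\delta=n^\kappa\ell^{-d/2}$ for every $\kappa>0$. This gives (a) and (b). If (c) or (d) failed, conditioning on the failure would give an admissible process with $H_B\geq n^{c'}$, contrary to (a).
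\end{proof}

\section{A gradient estimate}\label{sec4}

Fix $t\leq Tn^2$ and a local function $h$, and put $U_s=P_{t-s}h$. We use the scales
$$r_*=\ell_0^{1/2},\quad R=r_*^{a_1},\quad L=R^{a_2},\quad K=L^{a_3},\quad\tau=(R/K)^2,\quad m=R/K^{4d}.$$
The exponents $a_i>0$ depend only on $d$ and the rates. They are so small that $R^C\ll r_*$, $L^C\ll R^{1/4}$ and $K^C\ll L^\alpha$ for all the exponents $C$ met below. Let
$$\omega(s,x)=\big(\ell+|x|+\sqrt{t-s}\big)^{-d-1}.$$
This weight changes by a bounded factor over distances $\ell$ and times $\ell^2$, and we often omit its arguments.

We say that $(\mathrm H_w)$ holds if
$$U_s(\eta_s^\sigma)-U_s(\eta_s)\prec w\,R^{1+d/2}\,\omega(s,x),$$
uniformly in $s\leq t$, in $x$, and in the permutations $\sigma$ of the cube of side $R$ centered at $x$. It holds trivially when $w$ is a large power of $n$.

\begin{proposition}\label{boot}
If $w\geq K\ell^{d+1}$, then $(\mathrm H_w)$ implies $(\mathrm H_{w/K})$.
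\end{proposition}

The rest of the section proves this proposition. We assume $(\mathrm H_w)$ and put
$$a=a(s,x)=KwR^{1+d/2}\omega(s,x).$$
When $t-s\leq R^2$, finite propagation gives, for all $\eta$ and all $\sigma$ as above,
\begin{equation}\label{triv}
|U_s(\eta^\sigma)-U_s(\eta)|\lesssim\ell^{d+1}\omega\leq w\omega/K .
\end{equation}

\subsection{Energy estimates}

Define the local energy
$$\mc E_x(\pi,F)=\sum_be^{-|b-x|/\sqrt\tau}\,\pi(\mc Q_b(F)).$$

\begin{lemma}\label{mono}
Let $\pi$ be flat in a cube $B$ of side at least $R^3$ centered at $x$. Let $u\leq\tau$ and let $F$ be bounded by a power of $n$. Up to negligible errors, $\pi P_u$ is flat in the concentric cube of half the side, and
$$\mc E_x(\pi,P_uF)\lesssim\mc E_x(\pi P_u,F),\qquad\mc E_x(\pi,P_\tau F)\lesssim\tau^{-1}\|F\|^2_{\pi P_\tau}.$$
\end{lemma}

\begin{proof}
Given the clocks, the evolution up to time $u$ is a bijection $\Psi$. Let $b$ lie in the smaller cube and let $\sigma_b$ be the exchange at $b$. Outside an event of negligible probability for the clocks, the bijection $\Psi^{-1}\sigma_b\Psi$ modifies only sites of $B$. It preserves the number of particles, so it preserves $\pi$. Hence $\pi P_u$ is invariant under $\sigma_b$ up to a negligible error in total variation. Every permutation of the smaller cube is a product of polynomially many exchanges, and the first claim follows.

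For $v\leq u$ put $\mu=\pi P_v$ and $V=P_{u-v}F$. Then $\frac d{dv}\mu(\mc Q_b(V))=\sum_{b'}M_{bb'}$, where
$$M_{bb'}=\mu\big(\mc L_{b'}\mc Q_b(V)-2c_b\nabla_bV\,\nabla_b\mc L_{b'}V\big).$$
If $N_b\cap N_{b'}=\emptyset$, then $M_{bb'}=\mu(c_bc_{b'}(\nabla_b\nabla_{b'}V)^2)\geq0$. If both bonds lie in the smaller cube, flatness gives $M_{bb'}=4\mu(\mc L_bV\,\mc L_{b'}V)$ up to a negligible error, and this matrix is positive semidefinite.

Let $\zeta_b=e^{-|b-x|/\sqrt\tau}$. If $b$ or $b'$ lies outside the smaller cube, then $\zeta_bM_{bb'}$ is nonnegative or negligible. For the remaining pairs, symmetrize and use
$$\tfrac12(\zeta_b+\zeta_{b'})=\sqrt{\zeta_b\zeta_{b'}}+\tfrac12(\sqrt{\zeta_b}-\sqrt{\zeta_{b'}})^2 .$$
The first term gives a nonnegative sum. In the second, only pairs at bounded distance can be negative. Therefore $\frac d{dv}\mc E_x(\mu,V)\geq-C\tau^{-1}\mc E_x(\mu,V)$ up to a negligible error, which proves the first inequality.

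For the second, apply the first to $P_{\tau-u}F$, average over $u$, and use the martingale bound $\int_0^\tau\sum_b\pi P_u(\mc Q_b(P_{\tau-u}F))\,du\leq\|F\|_{\pi P_\tau}^2$.
\end{proof}

We now define averaged gradients. The operator
$$T_{x,z}F(\eta)=\eta(z)(1-\eta(x))\nabla_{x,z}F(\eta)$$
measures the effect of carrying a particle from $z$ to $x$. A \emph{cell} is a cube of side $m$. By smoothing the uniform distribution near the boundary, choose probability vectors $\phi_\Box$ supported in the cells $\Box$, all translates of each other, with
\begin{equation}\label{bump}
\|\phi_\Box-m^{-d}1_\Box\|_2\leq K^{-2}mR^{-1-d/2},\qquad\|\partial^k\phi_\Box\|_\infty\leq K^{C_k}m^{-d-k}.
\end{equation}
For cells $\Box$ and $\Box'=\Box\pm me_i$, the \emph{slope} located at the center of $\Box$ is
$$SF=\frac1m\sum_{x,z}\big(\phi_{\Box'}(x)-\phi_\Box(x)\big)\phi_\Box(z)\,T_{x,z}F .$$
In what follows, $B$ is the cube of side $3R$ centered at a site $x$. Given a grid of cells, $\Pi^\#$ averages in each cell of the grid that is contained in $B$.

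\begin{lemma}\label{en}
The following hold under $(\mathrm H_w)$.
\begin{enumerate}
\item[(a)] W.o.p.\ $|U_s-\Pi_BU_s|\leq a$. For $u\leq\tau$ and $|b-x|\leq R$, the quantity $\nabla_bP_u\Pi_BU_{s+u}(\eta_s)$ is negligible w.o.p.
\item[(b)] If admissible laws $\mu_s$ evolve by the semigroup on a time interval $J$ of length at most $\tau$, then $\int_J\sum_{|b-x|\leq R}\|\nabla_bU_s\|_{\mu_s}^2ds\lesssim a^2$.
\item[(c)] Let $\Box,\Box'\subset B$ be adjacent cells of the grid, with slope $S$. W.o.p., for every occupied $z\in\Box$ and every empty $y\in\Box'$,
$$|\nabla_{y,z}\Pi^\#U_s|\lesssim m\big(|\Pi^\#SU_s|+w\omega/K\big).$$
\item[(d)] If $\pi$ is admissible at time $s$ and flat in the cube of side $R^4$ centered at $x$, then
$$\Big(\avg_{|b-x|\leq R}\|\nabla_bU_s\|_\pi^2\Big)^{1/2}\lesssim\max_S\|SU_{s+\tau}\|_{\pi P_\tau}+w\omega/K .$$
The maximum is over slopes located within distance $3R$ of $x$. It is omitted if $t-s\leq R^2$.
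\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every permutation of $B$ is a product of boundedly many permutations of cubes of side $R$. To see this, write it as a product of two involutions, cut $B$ into subcubes of side $R/2$, and treat each pair of subcubes in turn, after making them adjacent by exchanges of whole subcubes. The first claim now follows from $(\mathrm H_w)$ by averaging.

The function $\Pi_BU_{s+u}$ has zero gradient on the bonds of $B$, and $R=K\sqrt\tau$. By Lemma \ref{mono}, $\Pi_{B'}(|\nabla_bP_u\Pi_BU_{s+u}|^2)$ is negligible at every configuration, where $B'$ is the cube of side $R^3$ centered at $b$. Markov's inequality and Corollary \ref{loc}(c) give the second claim.

(b) Let $s'$ be the right endpoint of $J$. By (a),
\begin{equation}\label{dec}
U_{s'}=\Pi_BU_{s'}+F_1+F_2,
\end{equation}
where $|F_1|\leq a$ everywhere and $F_2=0$ w.o.p. The first and third terms make negligible contributions. For $F_1$ we use the martingale bound.

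(c) Since $T_{y,z}+T_{z,y}=\nabla_{y,z}$, the operator $\Pi^\#$ annihilates the part of $S$ with kernel $\phi_\Box\otimes\phi_\Box$. If $\phi_\Box$ and $\phi_{\Box'}$ were uniform, $m\Pi^\#SU_s$ would equal $\bar\eta(\Box)(1-\bar\eta(\Box'))\nabla_{y,z}\Pi^\#U_s$. The prefactor is bounded below by Corollary \ref{loc}(d).

To compare the two choices of weights, write $m\Pi^\#SU_s$ as a difference of two averages of $U_s-\Pi_BU_s$. They run over the configurations $\xi$ with the cell counts of $\eta^{y,z}$ and of $\eta$, and carry the weights $\la\phi_{\Box'},\xi\ra\la\phi_\Box,1-\xi\ra$ and $\la\phi_{\Box'},1-\xi\ra\la\phi_\Box,\xi\ra$. The first average is also multiplied by a bounded ratio of cardinalities. By \eqref{bump}, making the vectors uniform changes these weights by $O(K^{-2}mR^{-1-d/2})$ in $L^2$. By (a), the resulting error is $O(mw\omega/K)$.

(d) By \eqref{triv} we may assume $t-s>R^2$. Apply \eqref{dec} at time $s+2\tau$, and Lemma \ref{mono} to the almost flat law $\pi'=\pi P_\tau$. On every cube of side $\sqrt\tau$ near $x$, this gives
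\begin{equation}\label{crude}
\avg_b\|\nabla_bU_{s+\tau}\|_{\pi'}^2\lesssim a^2\tau^{-1-d/2}=K^{d+4}(w\omega)^2 .
\end{equation}
Let $\tilde F$ be the average of $\Pi^\#U_{s+\tau}$ over all translates of the grid. By the spectral gap and \eqref{crude},
$$\|U_{s+\tau}-\tilde F\|_{\pi'}^2\lesssim m^2R^dK^{d+4}(w\omega)^2\leq\tau^{1+d/2}(w\omega/K)^2 .$$
A given bond joins two different cells for a fraction $1/m$ of the grids. So (c) and Jensen's inequality give
$$\|\nabla_b\tilde F\|_{\pi'}\lesssim\max_S\|SU_{s+\tau}\|_{\pi'}+w\omega/K,\qquad|b-x|\leq R .$$
Apply the first inequality of Lemma \ref{mono} to $\tilde F$ and the second to $U_{s+\tau}-\tilde F$. This bounds $\tau^{-d/2}\mc E_x(\pi,U_s)$ by a constant times the square of the right side of (d). The same holds for every center within distance $R$ of $x$, and we average over these centers.
\end{proof}

\subsection{From slopes to oscillations}

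Proposition \ref{boot} follows from the next two lemmas.

\begin{lemma}\label{osc}
If $SU_s(\eta_s)\prec w\omega/K$ for all slopes and all $s\leq t$, then $(\mathrm H_{w/K})$ holds.
\end{lemma}

\begin{proof}
Put $Y=R^{1+d/2}w\omega/K$ and choose a grid that partitions $B$. Carry a particle through a chain of $O(R/m)$ adjacent cells and apply Lemma \ref{en}(c) at each step. This gives $\nabla_{y,z}\Pi^\#U_s\prec Rw\omega/K$ for all $y,z\in B$. Now use \eqref{lq} under $\Pi_B$, with $q$ a sufficiently small power of $n$. For each $\kappa>0$ it shows that, w.o.p., the $\Pi_B$-probability of $|\Pi^\#U_s-\Pi_BU_s|>n^\kappa Y$ is negligible. By Corollary \ref{loc}(c),
\begin{equation}\label{low}
\Pi^\#U_s-\Pi_BU_s\prec Y .
\end{equation}

By \eqref{triv}, assume $t-s>R^2$. Let $\pi$ be the marginal at time $s$ of an admissible process, and let $\pi'=\pi\sigma$ with $\sigma$ as in $(\mathrm H_w)$. It suffices to prove $|\pi(U_s)-\pi'(U_s)|\leq n^{o(1)}Y$. By Corollary \ref{loc}(a), there is $u\leq\tau$ such that $\mu=\pi P_u$ and $\mu'=\pi'P_u$ both satisfy $I_B\leq n^{o(1)}/\tau$. With $F=U_{s+u}$,
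$$\pi(U_s)-\pi'(U_s)=(\mu-\mu')(\Pi_BF)+(\mu-\mu')(F-\Pi_BF).$$
The first term is negligible by Lemma \ref{en}(a). In the second, replace $\mu$ and $\mu'$ by $\mu\Pi^\#$ and $\mu'\Pi^\#$. By \eqref{gap} and \eqref{hel}, this costs at most $n^{o(1)}am/\sqrt\tau\leq Y$. What remains is $(\mu-\mu')(\Pi^\#F-\Pi_BF)$, which is controlled by \eqref{low}.
\end{proof}

\subsection{Estimate of the slopes}

\begin{lemma}\label{slope}
For all slopes and all $s\leq t$, $SU_s(\eta_s)\prec w\omega/K$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to an estimate of means.} Fix a budget $k_n$. For $0\leq j\leq\log^2n$, let $p_j(s)$ be the least $p$ such that
$$\bb P\big(|SU_{s'}(\eta_{s'})|>p\,\omega(s',x)\big)\leq e^{-k_n-j\log^2n}$$
for all $s'\in[s,t]$, all $x$, all slopes located at $x$, and all perturbed processes with at most $k_n+10j$ moves. The function $p_j$ is nonincreasing and bounded by a power of $n$. Put $q=p_{j+1}+w/K$.

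Take such a process and stop its moves at time $s_0$. Condition it on an event at time $s_0$ of probability at least $\frac12e^{-k_n-j\log^2n}$, and let $\mu_s$, $s\geq s_0$, be the resulting laws. For a slope $S$ located at $x_0$, and with $\omega_0=\omega(s_0,x_0)$, we will prove
\begin{equation}\label{goal}
\frac{|\mu_{s_0}(SU_{s_0})|}{\omega_0}\lesssim\frac{w+q(s_0)}K+\frac1n\int_{s_0}^t\Big(\frac1{\sqrt{s-s_0}}+\frac1{\sqrt{t-s}}\Big)q\Big(\frac{s_0+s}2\Big)ds .
\end{equation}

This implies the lemma. Indeed, conditioning on $\{\pm SU_{s_0}>p\,\omega_0\}$ shows that the right side of \eqref{goal} bounds the quantile at time $s_0$. Let $\|p\|=\sup_sp(s)e^{-M(t-s)/n^2}$. For a large constant $M$ we get $\|p_j\|\leq Cw/K+\frac12\|p_{j+1}\|$, and therefore $p_0\lesssim w/K$. Since the budget is arbitrary, the lemma follows.

In proving \eqref{goal} we may assume $t-s_0>R^2$, by \eqref{triv}. Let $\pi$ be obtained from $\mu_s$ by at most ten moves, possibly averaged over. The definition of $p_{j+1}$ gives $\|SU_{s+\tau}\|_{\pi P_\tau}\lesssim q(s)\omega$, because the exceptional probability is at most $2e^{-\log^2n}$. If $\pi$ is also flat in the cube of side $R^4$ centered at $x$, Lemma \ref{en}(d) gives
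\begin{equation}\label{flat}
\avg_{|b-x|\leq R}\|\nabla_bU_s\|_\pi^2\lesssim q(s)^2\omega(s,x)^2 .
\end{equation}

\emph{Step 2: evolution of the slope.} Let $A=D(\varrho_{s_0}(x_0))$ and
$$\phi_s=e^{(s-s_0)\mc A}\phi_\Box,\qquad\psi_s=m^{-1}e^{(s-s_0)\mc A}(\phi_{\Box'}-\phi_\Box).$$
Then $\sum\phi_s=1$ and $\sum\psi_s=0$. Put $r=m+\sqrt{s-s_0}$ and $\zeta(y)=e^{-|y-x_0|/r}$. By Lemma \ref{heat},
$$|\partial^k\phi_s|\lesssim r^{-d-k}\zeta,\qquad|\partial^k\psi_s|\lesssim r^{-d-1-k}\zeta .$$
When $s-s_0\leq m^2$ these bounds carry an extra factor $K^C$, which we restore in Step 4. We follow the quantity
$$\mc S(s)=\sum_{x,z}\psi_s(x)\phi_s(z)\,\mu_s(T_{x,z}U_s).$$
It starts at $\mu_{s_0}(SU_{s_0})$. Since $h$ is local, $|\mc S(t)|\lesssim r^{-d-1}\zeta(0)\lesssim w\omega_0/K$. Its derivative consists of the terms with $\mc A\psi$ and $\mc A\phi$, and of the commutators $[\mc L_b,T_{x,z}]U$. We drop the index $s$.

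Let $N(y)$ be the set of sites within distance $r_1$ of $y$, where $r_1$ is a fixed large multiple of the range of the rates. With $\sigma$ ranging over the permutations of $N(y)\cup\{z\}$, define
$$\sg(y,z)=\max_\sigma\max_{b\subset N(y)}\|\nabla_bU\|_{\mu\sigma},\qquad\lgr(y,z)=\max_\sigma\|\nabla_{y,z}U\|_{\mu\sigma},$$
and let $\iota(y)=I_{N(y)}(\mu)^{1/2}$. For $|x-z|\leq r_1/2$, the means of $T_{x,z}U$ and of $[\mc L,T_{x,z}]U$ are $O(\sg(x,z))$. Suppose now that $x$ and $z$ are farther apart. The commutator vanishes unless $N_b$ contains $x$ or $z$.

If $N_b\setminus b$ contains $x$, then
$$[\mc L_b,T_{x,z}]U(\eta)=\eta(z)(1-\eta(x))\big(c_b(\eta)-c_b(\eta^{x,z})\big)\nabla_bU(\eta^{x,z}).$$
This function is odd under the exchange at $b$, so its mean is $O(\iota(x)\sg(x,z))$. If $b=\{x,y\}$, then
$$[\mc L_b,T_{x,z}]U(\eta)=c_b(\eta)\big(T_{x,z}U-T_{y,z}U\big)(\eta^b).$$
Replacing $\eta^b$ by $\eta$ changes the mean by $O(\iota(x)\lgr(x,z)+\iota(y)\lgr(y,z))$.

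Now list the values of $(\eta(x),\eta(y),\eta(z))$ and sum over the other sites. For $c=1$ or $c=c_b$,
\begin{equation}\label{three}
\begin{split}
\mu\big(c(T_{x,z}-T_{y,z}-T_{x,y})U\big)=\sum c\,\Big\{&\big(\mu(001)-\mu(010)\big)\big(U(100)-U(010)\big)\\
+&\big(\mu(011)-\mu(101)\big)\big(U(110)-U(101)\big)\Big\}.
\end{split}
\end{equation}
The right side is $O(I_{y,z}^{1/2}\sg(y,z)+\iota(y)\lgr(y,z))$. We use \eqref{three} with $c=c_b$ for the commutators. After a summation by parts, we use it with $c=1$ for the term with $\mc A\psi$.

The terms at $z$ are treated in the same way, with particles and holes interchanged. Their main parts $\mu(cT_{z',z}U)$, where $z'$ is a neighbour of $z$, do not depend on $x$. They cancel because $\sum\psi=0$. Altogether,
\begin{equation}\label{evol}
\mc S'(s)=-\sum_{x,i}\partial_i\psi(x)\,\mathsf m_{x,i}+O(\mc R_1),
\end{equation}
where
$$\mathsf m_{x,i}=\mu\Big(c_{\{x,x+e_i\}}T_{x,x+e_i}U-\sum_jA_{ij}T_{x,x+e_j}U\Big)$$
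and, with $\sg$ and $\lgr$ evaluated at $(y,z)$,
$$\mc R_1=r^{-2d-2}\sum_{y,z}\zeta(y)\zeta(z)\Big\{I_{y,z}^{1/2}\sg+\iota(y)(\lgr+r\sg)+r\sg\,1_{|y-z|\leq r_1}\Big\}.$$

\emph{Step 3: the main term.} Put $\sg_x^2=\avg_{b\subset\Lambda_x}\|\nabla_bU\|_\mu^2$, $\iota_x^2=I_{\Lambda_x}(\mu)$ and $\Pi_x=\Pi_{\Lambda_x}$. Suppose that $|V|\leq L^Ca$ w.o.p.\ and $\Pi_xV^2\leq L^C\Pi_x\sum_{b\subset\Lambda_x}(\nabla_bU)^2$. Then \eqref{gap} and \eqref{hel} give
\begin{equation}\label{rep}
|\mu(V)-\mu\Pi_x(V)|\lesssim L^C(\iota_x\sg_x+\iota_x^2a).
\end{equation}
We write $\approx$ for equality up to such an error.

In \eqref{evol}, replace $\mathsf m_{x,i}$ by its average over $x+\Lambda^\circ$. This costs $Lr^{-d-3}\sum_x\zeta(x)\sg_x$. For $y\in x+\Lambda^\circ$, a neighbour $y'$ of $y$, and $c$ equal to $1$ or $c_{\{y,y'\}}$, we have $\Pi_x(cT_{y,y'}U)=\Pi_x(c(\eta(y)-\eta(y'))U)$. So Lemma \ref{fd}, translated to $x$, gives
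$$\avg_{y\in x+\Lambda^\circ}\mathsf m_{y,i}\approx\mu\Pi_x(U\mc Lg)+\mu\Big(\sum_bG_b\nabla_bU\Big).$$
The last term is $O(\|\mc G\|_\mu\sg_x)$, and we apply \eqref{Gb}.

For the first term, let $W_x=\Pi_{x+\Lambda^\circ}(gU)$. Then $(\partial_s+\mc L)W_x$ is the sum of $\mc L_bW_x-\Pi_{x+\Lambda^\circ}(g\mc L_bU)$ over the bonds for which $N_b$ meets $x+\Lambda^\circ$. This sum is unchanged if $U$ is replaced by $U-\Pi_xU$, so \eqref{rep} applies to it. Its $\Pi_x$-average is $-\Pi_x(U\mc Lg)$. Thus
$$\mu\Pi_x(U\mc Lg)\approx-\frac d{ds}\mu(W_x),\qquad|\mu(W_x)|\lesssim L^C(\sg_x+\iota_xa).$$
We integrate by parts in time against a cutoff which vanishes at $s_0$ and equals $1$ after $s_0+m^2/L^2$. On the part removed by the cutoff we simply bound $\mathsf m$ by the norms $\|\nabla_bU\|_\mu$. The boundary term at $t$ is $O(L^Cr^{-d-2}\zeta(0))=O(w\omega_0/K)$. We conclude that
\begin{equation}\label{sum}
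|\mc S(s_0)|\lesssim w\omega_0/K+\int_{s_0}^t(\mc R_1+\mc R_2)\,ds,
\end{equation}
where
$$\mc R_2=r^{-d-2}\sum_x\zeta(x)\Big\{\big(L^{-\alpha}+\mathsf d_x+1_{s-s_0\leq m^2/L^2}\big)\sg_x+L^C\iota_x\big(\sg_x+\iota_xa+r^{-2}a\big)\Big\}$$
and $\mathsf d_x=\|\bar\eta(\Lambda_x)-\varrho_{s_0}(x_0)\|_\mu$. By Corollary \ref{loc}(a) and the entropy inequality, on any cube of side $m$,
\begin{equation}\label{dev}
\big(\avg_x\mathsf d_x^2\big)^{1/2}\lesssim L^{-d/2}+(r+|x-x_0|)/n .
\end{equation}

\emph{Step 4: times $s\leq s_0+r_*^2$.} Sites at distance more than $r_*^{3/2}$ from $x_0$ make negligible contributions. On the remaining sites, $\omega$ is comparable to $\omega_0$ and every permutation is a move.

Join $y$ to $z$ by a shortest path, chosen in a translation invariant way. Let $\hel_{y,z}$ be the sum of $I_b^{1/2}$ over the bonds of this path and of $N(y)$. Write the transposition of $y$ and $z$ as a product of exchanges along the path, each bond being used at most twice. The triangle inequality for $\hel$ and \eqref{hel} give $I_{y,z}^{1/2}\lesssim\hel_{y,z}$ and
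$$\sg(y,z)\lesssim\max_{b\subset N(y)}\|\nabla_bU\|_\mu+a\hel_{y,z},\qquad\lgr(y,z)\lesssim\sum_{b\in\text{path}}\big(\|\nabla_bU\|_\mu+a\hel_{y,z}\big).$$
Consider a window of scale $r$, with $m\leq r\lesssim r_*$. The quadratic mean of $\|\nabla_bU\|_\mu$ is at most $K^Cw\omega_0$, by Lemma \ref{en}(b). That of $I_b^{1/2}$ is at most $n^{o(1)}r^{-1-d/2}$, by Corollary \ref{loc}(a). Apply Cauchy--Schwarz for each fixed $z-y$. A dyadic range of $r$ then contributes to $\int\mc R_1$ at most
\begin{equation}\label{dim}
K^C\big(r^{-d/2}w\omega_0+r^{-d}a\big)\leq K^{C'}R^{1-d/2}w\omega_0 .
\end{equation}
By \eqref{dev}, it contributes at most $K^CL^{-\alpha}w\omega_0$ to $\int\mc R_2$. Since $d\geq3$, the sum over all these ranges is at most $w\omega_0/K$.

\emph{Step 5: gradients at times $s\geq s_0+r_*^2$.} Here we need bounds with no loss of powers of $K$. Let $J\subset[s_0,t]$ be an interval of length at most $r_*^2$ with left endpoint $s'$. We claim that for all $x,y,z$,
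\begin{align}
r_*^{-2}\int_J\avg_{|y-x|\leq R/2}\sg(y,z)^2ds&\lesssim q(s')^2\omega(s',x)^2,\label{L1}\\
r_*^{-2}\int_J\lgr(y,z)^2ds&\lesssim q(s')^2(r_*+|y-z|)^2\big(\omega(s',y)+\omega(s',z)\big)^2.\label{L2}
\end{align}

Let $B'$ be the cube of side $R^4$ centered at $x$. Replace $\mu$ by $\mu\Pi_{B'}$ in the norm of a function that is $O(a)$ w.o.p. By Corollary \ref{loc}(a), \eqref{gap} and \eqref{hel}, the error is at most $n^{o(1)}R^4a/r_*\leq w\omega/K$ in quadratic mean over $J$.

Let $\sigma$ be a permutation of $N(y)\cup\{z\}$. If $z\in B'$, or if $\sigma$ fixes $z$, then $\mu\Pi_{B'}\sigma=\mu\Pi_{B'}$. Otherwise, condition on the exterior of $B'$ and on the number of particles in $B'$. Then $\mu\Pi_{B'}\sigma$ is a mixture of uniform laws conditioned on the value at one site. By Corollary \ref{loc}(d), up to negligible mass,
\begin{equation}\label{domin}
\mu\Pi_{B'}\sigma\leq C\,\mu\Pi_{B'}\sigma_{x,z}\Pi_{B'},
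\end{equation}
where $\sigma_{x,z}$ is the transposition of $x$ and $z$. The law on the right is flat in $B'$ and does not depend on $y$ or $\sigma$. So \eqref{flat} gives \eqref{L1}.

For \eqref{L2}, join $z$ to $y$ by a chain of $O(1+|y-z|/R)$ adjacent cubes $B_k$ of side $R/3$. By going around the origin, we can arrange that $\omega\lesssim\omega(s',y)+\omega(s',z)$ along the chain. Suppose that $\eta(z)=1$ and $\eta(y)=0$, the other case being symmetric. Carry the particle from $z$ to $y$ through a uniformly chosen hole of each $B_k$.

There are at most $R^C$ steps within distance $R^5$ of $y$ or $z$. Each is $O(a)$ w.o.p., so they are covered by the term $r_*$ in \eqref{L2}. By Corollary \ref{loc}(d), each other step contributes at most
$$C\avg_{v\in B_k,\,v'\in B_{k+1}}|\nabla_{v,v'}U(\eta^{z,v})| .$$
As above, flatten $\mu$ around $B_k$ and dominate the law of $\eta^{z,v}$ by a flat law that does not depend on $v$. Under a flat law, the path decomposition of $\nabla_{v,v'}$ and \eqref{flat} bound the norm of this average by $CRq(s')\omega$. Summing over $k$ proves \eqref{L2}.

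\emph{Step 6: summation.} Put
$$Z(s,y)=\ell+|y|+\sqrt{t-s},\qquad\bar r=\min(r,Z),\qquad\vartheta=L^{-\alpha}/\bar r+1/n .$$
In the region $s\geq s_0+r_*^2$ we have $\bar r\geq r_*$, and $\bar r$ is Lipschitz for the parabolic distance. Partition this region into windows of scale comparable to a small multiple of $\bar r$. On each window, $r$, $\bar r$, $\zeta$ and $\omega$ vary by bounded factors. A window containing the time $s$ starts after $(s_0+s)/2$.

By Corollary \ref{loc}(b), the quadratic mean of $I_b^{1/2}$ is $O(\vartheta)$ on each window and on all its spatial translates. So the quadratic mean of $I_{y,y+v}^{1/2}$ is $O(|v|\vartheta)$. Also $\zeta(y)\zeta(z)\leq\zeta(y)^{1/2}e^{-|y-z|/2r}$, and symmetrically. We apply Cauchy--Schwarz on each window, together with \eqref{dev}, \eqref{L1} and \eqref{L2}. For the term $\iota(y)\lgr(y,z)$ we use the window of whichever of $y,z$ is closer to the origin. This gives
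\begin{equation}\label{late}
\int_{s_0+r_*^2}^t(\mc R_1+\mc R_2)\,ds\lesssim\int_{s_0}^tq\Big(\frac{s_0+s}2\Big)\sum_yr^{-d-1}\zeta(y)^{1/2}\,\vartheta\,\omega(s,y)\,ds .
\end{equation}

Let $Z_0=Z(s_0,x_0)$. Where $Z\geq Z_0/2$, we have $\omega\lesssim\omega_0$ and $\bar r\gtrsim r$. Where $Z<Z_0/2$, we have $r+|y-x_0|\gtrsim Z_0$, so that $r^{-k}\zeta(y)^{1/2}\lesssim Z_0^{-k}$ for each $k\geq0$. Summing over the two regions, for $k=0,1$,
$$\sum_yr^{-d-1}\zeta(y)^{1/2}\,\bar r^{-k}\omega(s,y)\lesssim\omega_0\big\{r^{-1-k}+(\ell+\sqrt{t-s})^{-1-k}\big\}.$$
Hence the part $L^{-\alpha}/\bar r$ of $\vartheta$ contributes at most $CL^{-\alpha}q(s_0)\omega_0\log n\leq q(s_0)\omega_0/K$ to \eqref{late}. The part $1/n$ gives the integral in \eqref{goal}. With \eqref{sum} and Step 4, this proves \eqref{goal}.
\end{proof}

\section{The limit}\label{sec5}

\begin{proof}[Proof of Theorem \ref{grad}]
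For $|x|\geq n^{5/2}$ both bounds follow from finite propagation. For the other sites we may work on the torus. Start from $w=K^N\ell^{d+1}$, with $N$ a large constant, and apply Proposition \ref{boot} $N$ times. This gives $(\mathrm H_{\ell^{d+1}})$. Since $\ell^{d+1}R^{1+d/2}\leq n^{(2d+2)\varepsilon}$ and $\varepsilon$ is arbitrarily small, the first bound follows.

For the second, take a straight chain of cubes of side $R/3$ that leads from $x$ away from the origin, up to distance $n^{11/4}$. By Corollary \ref{loc}(d), each cube contains both particles and holes w.o.p. Carry the particle or the hole at $x$ along the chain, and flip it at the end. The flip has a negligible effect, by finite propagation. Each step is bounded by $(\mathrm H_{\ell^{d+1}})$, and the sum of $\omega$ along the chain is $\lesssim(1+|x|+\sqrt{t-s})^{-d}$.

All constants depend on $\rho_0$ only through $\varepsilon_0$ and the bounds on its derivatives, which gives the uniformity.
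\end{proof}

Since the functions involved are bounded, the two estimates also hold in $L^q(\bb P_n)$ for every fixed $q$.

\begin{proof}[Proof of Corollary \ref{cov}]
Let $t\leq t'$, $V_s=P_{t-s}\theta_xh$, $V'_s=P_{t'-s}\theta_yh'$ and $Z=1+|x-y|+\sqrt{t'-t}$. By finite propagation we may assume $Z\leq n^3$. The covariance equals
$$\operatorname{Cov}\big(V_0(\eta_0),V_0'(\eta_0)\big)+\int_0^t\sum_b\bb E_n\big[c_b\nabla_bV_s\nabla_bV_s'(\eta_s)\big]ds .$$
Reveal the sites of $\eta_0$ one at a time. This bounds the first term by the sum over sites of the products of the $L^2$ norms of the two flip differences. By Theorem \ref{grad}, that sum is $\lesssim n^{2\kappa}Z^{-d}\log n$. The second term is
$$\lesssim n^{2\kappa}\int_1^\infty z^{-d-1}(z\vee Z)^{-d-1}z^{d+1}dz\lesssim n^{2\kappa}Z^{-d}.$$
As $\kappa$ is arbitrary, the corollary follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{clt}]
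We work on the torus and use the previous results with $T+1$ in place of $T$. Fix $\varepsilon$ as in Section \ref{sec3}, and let $u_n=n^{\varepsilon'}$ with $\varepsilon'$ much smaller than $\varepsilon$. Put $V=\int_0^{u_n}P_vh\,dv$, so that $h=-\mc LV+P_{u_n}h$. Then
\begin{equation}\label{mart}
\int_0^th(\eta_s)\,ds=M_t+Y_t+O(u_n),\qquad Y_t=\int_0^tP_{u_n}h(\eta_s)\,ds,
\end{equation}
where $M$ is the Dynkin martingale of $V$.

We first show that $Y$ does not fluctuate on the scale $n$. Let $F_u=\int_{u_n}^{u_n+u}P_vh\,dv$. For fixed $t$, the process $s\mapsto Y_s+F_{t-s}(\eta_s)$ is a martingale that runs from $F_t(\eta_0)$ to $Y_t$. Theorem \ref{grad} gives, in $L^q(\bb P_n)$,
\begin{align*}
\|\nabla_bF_{t-s}(\eta_s)\|_q&\lesssim n^\kappa(|b|+\sqrt{u_n})^{1-d},\\
\|F_t(\eta_0^x)-F_t(\eta_0)\|_q&\lesssim n^\kappa\min\{(1+|x|)^{2-d},\,n^2|x|^{-d}\}.
\end{align*}
The squares of these bounds have sums $O(n^{2\kappa}u_n^{1-d/2})$ and $O(n^{1+2\kappa})$. Apply the Burkholder--Rosenthal inequality to this martingale, and to the one obtained by revealing $\eta_0$ site by site. For small $\kappa$ we get
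$$\|Y_t-\bb E_nY_t\|_q\lesssim n^\kappa\big(n\,u_n^{(2-d)/4}+n^{1/2}\big)\leq n^{1-c},$$
with $c>0$ independent of $q$. The process $Y$ is Lipschitz in time. Taking $q$ large and a union bound over integer times, we find that $n^{-1}\sup_{t\leq Tn^2}|Y_t-\bb E_nY_t|\to0$ in probability.

The jumps of $M$ are $O(u_n)$, and $\la M\ra_t=\int_0^tf(\eta_s)ds$ with $f=\sum_b\mc Q_b(V)$. By finite propagation, $|f|\leq u_n^C$, and up to a negligible error $f$ depends only on a cube of side $u_n^2$. Let $B$ be the cube of side $\sqrt\ell$ centered at the origin. Compare $\mu_s$ with $\mu_s\Pi_B$, and then sampling without replacement with sampling with replacement. For any admissible process this gives
$$|\mu_s(f)-\nu_{\varrho_s(0)}(f)|\lesssim u_n^C\Big\{\sqrt{\ell\,I_B(\mu_s)}+|B|^{-1}+\|\bar\eta(B)-\varrho_s(0)\|_{\mu_s}\Big\}.$$
By Corollary \ref{loc}(a), the average of the right side over $[0,Tn^2]$ is at most $n^{o(1)}u_n^C\ell^{-1/2}$. Therefore, for some $c>0$,
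$$\la M\ra_t-\int_0^t\nu_{\varrho_s(0)}(f)\,ds\prec n^{2-c}.$$
Let $m_\beta$ be the spectral measure of $h-\nu_\beta(h)$ for $-\mc L$ on $\bb Z^d$. Up to a negligible error,
$$\nu_\beta(f)=2\int(1-e^{-\lambda u_n})^2\lambda^{-1}\,m_\beta(d\lambda),$$
and this increases to $\sigma_h^2(\beta)$. We may also replace $\varrho_s(0)$ by $\rho_{s/n^2}(0)$. Indeed, $\beta\mapsto\nu_\beta(f)$ has Lipschitz constant at most $u_n^C$. The difference of the two solutions of \eqref{pde} solves a linear parabolic equation with bounded coefficients and vanishes initially on the ball of radius $n^2/4$, so it is negligible at the origin. By dominated convergence,
$$n^{-2}\la M\ra_{tn^2}\longrightarrow\int_0^t\sigma_h^2(\rho_s(0))\,ds$$
in probability, for each $t$. The martingale functional central limit theorem \cite{js} and \eqref{mart} complete the proof.
\end{proof}

\section{Appendix}

We collect here the known results used above and prove Lemma \ref{fd}.

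\begin{lemma}\label{std}
Let $\nu$ be the uniform law on the configurations of a cube $B$ of side $r$ with a given number of particles. Uniformly in this number,
$$\operatorname{Var}_\nu(F)+\operatorname{Ent}_\nu(F^2)\lesssim r^2\sum_{b\subset B}\nu\big((\nabla_bF)^2\big),$$
and for $q\geq2$,
\begin{equation}\label{lq}
\|F-\nu(F)\|_{L^q(\nu)}\lesssim q\,\Big\|\Big(|B|^{-1}\sum_{x,y\in B}(\nabla_{x,y}F)^2\Big)^{1/2}\Big\|_{L^q(\nu)} .
\end{equation}
\end{lemma}

The first display contains the spectral gap and the logarithmic Sobolev inequality of \cite{y}. Both extend to products of cubes with the same constant. For $q=2$, \eqref{lq} is the spectral gap of the Bernoulli--Laplace model \cite{ds}. The general case follows by applying it to the $q/2$-th powers of the positive and negative parts of $F$ minus a median, and using H\"older's inequality.

\begin{lemma}\label{heat}
Let $\phi$ be a probability vector supported within distance $m$ of $x_0$, and let $r=m+\sqrt u\lesssim n$. For $u\geq m^2$,
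$$|\partial^ke^{u\mc A}\phi(x)|\leq C_k\,r^{-d-k}e^{-|x-x_0|/r}.$$
For $u\leq m^2$ the same holds with the extra factor $\max_{j\leq k+d+1}m^{d+j}\|\partial^j\phi\|_\infty$.
\end{lemma}

\begin{proof}
On $\bb Z^d$, use Fourier inversion and shift one coordinate of the frequency $\xi$ by $\pm i/r$. The real part of the symbol of $\mc A$ is then at most $-c|\xi|^2+Cr^{-2}$. For $u\geq m^2$ it suffices that $\hat\phi$ is bounded. For $u\leq m^2$ use the decay of $\hat\phi$ given by summation by parts. Finally, periodize.
\end{proof}

Let $X_i=\sum_xx_i\eta(x)$. For a cube $\Lambda'$, let $\mc L_{\Lambda'}=\sum_{x\in\Lambda'}\sum_j\mc L_{\{x,x+e_j\}}$. The following is due to Funaki, Gu and Wang. Part (a) is their density-free corrector, and part (b) is the convergence rate of their dual quantity.

\begin{theorem}[{\cite[Theorem 1.3 and Sections 5--6]{fgw}}]\label{FGW}
There are $\gamma,C>0$ such that the following hold for $N\geq2$, uniformly in $\beta\in[0,1]$.
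\begin{enumerate}
\item[(a)] For each $i$ there is a function $F$ of the sites of a cube of side $N$, independent of $\beta$, with $\|F\|_\infty\leq N^C$ and
$$\Big|\frac12\sum_j\nu_\beta\Big[\mc Q_{\{0,e_j\}}\Big(X_i+\sum_x\theta_xF\Big)\Big]-\chi(\beta)D_{ii}(\beta)\Big|\leq CN^{-\gamma}.$$
\item[(b)] If $\Lambda'$ has side $N$ and $\mc L_{\Lambda'}u=\sum_{x\in\Lambda'}\sum_jq_j(\eta(x)-\eta(x+e_j))$, then
$$\big||\Lambda'|^{-1}\nu_\beta(-u\mc L_{\Lambda'}u)-\chi(\beta)\,q\cdot D(\beta)^{-1}q\big|\leq C|q|^2N^{-\gamma}.$$
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Lemma \ref{fd}]
Let $N'$ be a small power of $L$, and $N$ a small power of $N'$. Take $F$ from Theorem \ref{FGW}(a), and let $\Lambda'$ be a cube of side $N'$ containing its support. Changing the number of particles in $\Lambda'$ by one changes $\Pi_{\Lambda'}F$ by at most $N^C/|\Lambda'|$. Hence $|\nabla_b\sum_x\theta_x\Pi_{\Lambda'}F|\leq N^C/N'$. So we may replace $F$ by $F-\Pi_{\Lambda'}F$ without affecting the estimate in (a).

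Let $\varphi$ be the sum of the translates of $F$ supported in $\Lambda^\circ$ at distance at least two from its boundary, and let $v=X_i+\varphi$. Put $q=Ae_i$. Let $u$ solve the equation in (b) on $\Lambda^\circ$, with mean zero on each irreducible class of $\mc L_{\Lambda^\circ}$. The spectral gap bounds the mixing time by $CL^{d+2}$, so $\|u\|_\infty\leq L^C$. Now
$$\sum_{x\in\Lambda^\circ}\mathsf j^A_{x,i}=\mc L_{\Lambda^\circ}(X_i-u)=-\mc L\varphi+\mc L_{\Lambda^\circ}(v-u).$$
This is the required identity, with $g=-\varphi/|\Lambda^\circ|$, with $G_b=-c_b\nabla_b(v-u)/(2|\Lambda^\circ|)$ on the bonds of $\mc L_{\Lambda^\circ}$, and with $G_b=0$ on the other bonds.

For a density $\beta'$, let $\mc D(f,f')=|\Lambda^\circ|^{-1}\nu_{\beta'}(-f\mc L_{\Lambda^\circ}f')$. The function $\mc L_{\Lambda^\circ}u$ telescopes to a centered function of boundary sites, so it is orthogonal to $\varphi$. Therefore $\mc D(v,u)=\chi(\beta')q_i$. Theorem \ref{FGW} gives $\mc D(u,u)$ and $\mc D(v,v)$, the boundary layer adding at most $N'^C/L$ to the latter. With $D=D(\beta')$ and some $\alpha>0$,
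$$\mc D(v-u,v-u)=\chi(\beta')\,(De_i-q)\cdot D^{-1}(De_i-q)+O(L^{-2\alpha}).$$
Hence $\nu_{\beta'}(\mc G^2)\lesssim L^{-2\alpha}+|\beta'-\beta|^2$.

Finally, $\mc G$ depends on at most half of the sites of $\Lambda$. On such a set, Stirling's formula bounds the marginal of the uniform law with density $\beta'=\bar\eta(\Lambda)$ by $C\nu_{\beta'}$. This gives the estimate on $\Pi_\Lambda(\mc G^2)$.
\end{proof}

\end{document}
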